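# Optimal single-track Gray codes for every odd prime: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzoba showed that, for a prime $n\ge 7$, a conjecture of Degni and Drisko implies the existence of a single-track Gray code of length $n$ and optimal period $2^n-2$. By computation he obtained such codes for all odd primes $n\le 47$. We give a half-page proof of his implication. We then prove its hypothesis by a short argument on binary words. Optimal single-track Gray codes therefore exist for every odd prime, and no computation is needed.

## 1. Introduction

A *single-track Gray code* of length $n$ and period $N$ is a cyclic list of $N$ distinct $n$-bit words in which consecutive words differ in exactly one bit and every column is a cyclic shift of the first. Hiltgen, Paterson and Brandestini [4] introduced these codes and showed that $2n$ divides $N$. For an odd prime $n$ this gives $N\le 2^n-2$, and a code of period $2^n-2$ is called *optimal*.

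The *necklace* $\langle x\rangle$ is the set of rotations of the word $x$. The *necklace graph* $Q_n$ has the nonconstant necklaces of length $n$ as vertices. Two necklaces are adjacent if they have representatives that differ in one bit.

The *first occurrence* of a necklace is its earliest word in the binary reflected Gray code. Let $L_n$ list all first occurrences in the order of that code. It begins with $0^n$ and ends with $1^n$, the only first occurrence that begins with $1$. Let $D_n$ be the corresponding list of nonconstant necklaces.

If the end $p_\ell$ of a path $p_0\cdots p_\ell$ is adjacent to $p_j$, the *Pósa rotation* [8] at the *pivot* $p_j$ produces the path $p_0\cdots p_j\,p_\ell\,p_{\ell-1}\cdots p_{j+1}$.

### Previous results

Codes of maximum period are known when the length is a power of two (Etzion and Paterson [3], Schwartz and Etzion [10]) and when it is twice an odd prime (Shi and Dai [11]). For prime length, Mütze's survey [7, Section 3.12] records optimal codes for $n\le 19$ and lists the general case as open.

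Degni and Drisko [1] conjectured that consecutive words of $L_n$ differ in one bit, except after certain periodic words. For prime $n$ the conjecture allows no exceptions. They verified it for $n\le 37$.

To our knowledge, the best previous results for prime length are those of Dzoba [2]. His main theorem, Theorem A, says that if $n\ge7$ is prime and $D_n$ is a path in $Q_n$, then $(n-3)/2$ Pósa rotations at explicit pivots close $D_n$ into a Hamilton cycle, and an optimal code exists. His Theorem B gives optimal codes for all odd primes $n\le 47$. It rests on computations that reach about $3\cdot10^{12}$ necklaces.

### What is new

We first reprove Theorem A in full, with simpler pivots.

**Theorem 1.** *Let $n$ be an odd prime, and suppose that $D_n$ is a path in $Q_n$. The Pósa rotations at*
$$\langle 0^{2k}1^{n-2k}\rangle,\qquad k=1,\dots,(n-3)/2,$$
*turn $D_n$ into a Hamilton path with adjacent ends, and hence give a Hamilton cycle if $n\ge5$. Moreover, an optimal single-track Gray code of length $n$ exists.*

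The closing argument in [2] takes five lemmas, with an exceptional first pivot and calculations with ranks. With the new pivots, one identity handles every rotation and the closing edge. The adjustment of the lift in [2, Lemma 1] is replaced by the remark that a word with two ones has two neighbours with a single one.

We then remove the hypothesis, and with it all the computations. The *weight* of a word is its number of ones. Call a word *even* or *odd* according to its weight. A *proper power* of a word $R$ is a word $R^k$ with $k\ge2$.

**Theorem 2.** *Let $n\ge1$, and let $y$ immediately follow $x$ in $L_n$. Unless $x$ is a proper power of an odd word, $x$ and $y$ differ in exactly one bit.*

For prime $n$, the only proper power of an odd word is $1^n$, which comes last. So Theorem 2 proves the Degni–Drisko conjecture for every prime. This also settles the prime case of Savage's question [9] whether necklaces of odd length admit a Gray code. Together, the two theorems give the following.

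**Corollary 3.** *For every odd prime $n$ there is a single-track Gray code of length $n$ and period $2^n-2$.*

The proofs of Theorems 1 and 2 are self-contained and independent of each other. Section 5, which is not needed for these results, describes an optimal code directly.

Some ingredients are borrowed. Concatenating rotated copies of a list of necklace representatives is the standard construction of [3, 4]. The parity argument that identifies the end of $D_n$ is from [2]. The order below and the use of largest rotations come from kneading theory [5, 6], where the pairing of periodic orbits that differ in their last symbol is also familiar.

## 2. The Gray order

For a nonempty finite word $C$, let $C'$ be $C$ with its last bit flipped. Let $\sigma(x_1x_2\cdots x_n)=x_2\cdots x_nx_1$.

The rank of $x$ in the reflected Gray code has binary digits $x_1,\ x_1\oplus x_2,\ x_1\oplus x_2\oplus x_3,\dots$. So the order of that code is given by the rule

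> $x<y$ if $x_1\cdots x_p$ is even, where $p$ is the first position at which $x$ and $y$ differ.

We use this rule for any two words of the same finite or infinite length. It has three immediate consequences.

* **(O1)** If $C$ is nonempty and even, then $Cx<C'y$ for all $x,y$. In particular, a word with more leading zeros is smaller.
* **(O2)** If $x<y$, then $Cx<Cy$ for even $C$, and $Cx>Cy$ for odd $C$.
* **(O3)** The words with a given prefix form an interval.

The first occurrence of a necklace is its smallest rotation.

## 3. Proof of Theorem 1

**The ends of $D_n$.** The list starts at $\langle0^{n-1}1\rangle$. We claim that it ends at the necklace with first occurrence $B_0=01^{n-1}$. Any other nonconstant necklace has at least two zeros. Cut it before each zero. Since $n$ is odd, some piece is $01^a$ with $a$ even. So some rotation begins with the even word $01^a0$, and this rotation is smaller than $B_0$ by (O1).

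**Closing.** Put $K=(n-3)/2$ and
$$A_k=0^{2k}1^{n-2k}\quad(1\le k\le K+1),\qquad B_k=0^{2k}1^{n-2k-2}01\quad(1\le k\le K).$$
For $1\le k\le K$, both $A_k$ and $B_k$ begin with their unique longest cyclic run of zeros, so both are first occurrences. They share an odd prefix of length $n-2$, after which the four endings occur in the order $10,11,01,00$. Thus $B_k$ immediately follows $A_k$. Counting leading zeros shows that $D_n$ has the form
$$A_{K+1},\ \dots,\ A_K,B_K,\ \dots,\ A_2,B_2,\ \dots,\ A_1,B_1,\ \dots,\ B_0 .$$
The definitions give
$$\langle B_k'\rangle=\langle A_{k+1}\rangle\qquad(0\le k\le K).$$
So when the path ends at $\langle B_k\rangle$ with $k<K$, we may rotate at $\langle A_{k+1}\rangle$. This leaves the path up to the pivot untouched and makes $\langle B_{k+1}\rangle$ the new end. After $K$ rotations the end is $\langle B_K\rangle$, which is adjacent to the start $\langle A_{K+1}\rangle$.

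**Lifting.** Since $n$ is prime, every nonconstant necklace contains $n$ words, and there are $M=(2^n-2)/n$ such necklaces. If two necklaces are adjacent, every word of one has a neighbour in the other. We can therefore choose representatives $w_0,\dots,w_{M-1}$ along our path so that consecutive ones differ in one bit.

Here $w_0$ has weight one and $w_{M-1}$ has weight two. At least one of the two weight-one neighbours of $w_{M-1}$ differs from $w_0$, and so equals $\sigma^sw_0$ with $0<s<n$. Put
$$W_{qM+i}=\sigma^{qs}w_i\qquad(0\le q<n,\ 0\le i<M).$$
Cyclically consecutive words differ in one bit. Since $s$ is invertible modulo $n$, every nonconstant word occurs exactly once. Finally, $W_{r+kM}=\sigma^{ks}W_r$ for all $r$ and $k$, with indices modulo $nM$. So column $1+ks$ (modulo $n$) is column $1$ shifted by $kM$, and this covers all columns. ∎

## 4. Proof of Theorem 2

Call a word a *leader* if it is the largest of its rotations. We first restate the theorem in terms of leaders.

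In a necklace other than $\langle 0^n\rangle$, the leader begins with $1$. The smallest rotation ends with $1$, since moving a final $0$ to the front would add a leading zero. By (O2), $1x<1y$ if and only if $x1>y1$. Hence $\sigma$ maps the nonzero leaders onto the nonzero first occurrences, reversing their order.

The first step of $L_n$, from $0^n$ to $0^{n-1}1$, changes one bit, and being a proper power of an odd word is invariant under rotation. So it suffices to prove the following.

**Proposition 4.** *Let $u<v$ be consecutive leaders of length $n$, where $v$ is not a proper power of an odd word. Then $u$ and $v$ differ in exactly one bit. If $v$ is odd, then $u=v'$.*

Fix such $u$ and $v$, and read the subscripts of $v$ modulo $n$. An *odd shift* of $v$ is a rotation $\sigma^jv$ with $j\ge1$ and $v_1\cdots v_j$ odd. Odd shifts exist because $v\ne0^n$. Let $t$ be the largest one.

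**Lemma 5.** *Every rotation of $t'$ is smaller than $v$. Consequently $t'\le u$.*

*Proof.* In this proof we identify each rotation $x$ of $v$ or of $t'$ with the infinite word $xxx\cdots$. This preserves the order. Write $t=\sigma^jv$ with $v_1\cdots v_j$ odd. After adding $2n$ to $j$, we may assume $j>n$.

Every rotation of $t'$ has the form $E't'$, where $E=v_{j-m+1}\cdots v_j$ and $1\le m\le n$. The corresponding rotation of $t$ is $Et=\sigma^{j-m}v$. Suppose that $E't'\ge v$. Then
$$Et\le v\le E't'.$$
By (O1), $E$ is even. By (O3), $v$ begins with $E'$ or with $E$.

*Case 1: $v$ begins with $E'$.* Then $r=\sigma^mv$ is an odd shift, so $r\le t$. As $n$-bit words, $r$ ends with $E'$ and $t$ ends with $E$. They have the same weight and differ in the last position, so they also differ in an earlier one. Therefore $r<t'$. Since $E'$ is odd, (O2) gives $v=E'r>E't'$, a contradiction.

*Case 2: $v$ begins with $E$.* Then $v=E\,\sigma^mv\le Ev$ by (O2). Since $E$ is even, $Et=\sigma^{j-m}v$ is an odd shift, so $Et\le t$. Iterating these two inequalities with (O2) gives
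$$E^kt\le t\le v\le E^kv\qquad\text{for all }k\ge 1.$$
By (O3), $t=v=EEE\cdots$. Thus $\sigma^jv=v=\sigma^mv$. So $v_1\cdots v_j$ and $E$ are both powers of the shortest word $R$ with $v=RRR\cdots$. Since $v_1\cdots v_j$ is odd, $R$ is odd. Since $E$ is even, $|R|<m\le n$. Hence the $n$-bit word $v$ is a proper power of an odd word, a contradiction.

This proves the first claim. The leader of $\langle t'\rangle$ is thus smaller than $v$, so it is at most $u$. Hence $t'\le u$. ∎

*Proof of Proposition 4.* All words are now finite. If $v$ is odd, then $t=\sigma^nv=v$. Lemma 5 gives $v'\le u<v$, so $u=v'$ by (O3).

Now let $v$ be even, and let $p$ be the first position at which $u$ and $v$ differ. Then $P=v_1\cdots v_p$ is odd and $u$ begins with $P'$. Every $n$-bit word beginning with $P$ is larger than $u$.

Suppose that $u$ and $v$ also differ in a later position, so that $p<n$. We claim that
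$$\text{no odd shift of $v$ begins with $P$.}\tag{$*$}$$
Otherwise $t$, which lies between that shift and $v$, would begin with $P$. So would $t'$, because $p<n$. This contradicts $t'\le u$.

Let $S<T$ be the two words obtained by deleting the first $p$ bits of $u$ and $v$. For a suitable $H\in\{P,P'\}$ we have
$$\{u,v\}=\{HS,\ H'T\}.$$
Put $w=HT$. Then $w>u$: either $w$ begins with $P$, or $H=P'$ is even and $w>HS=u$.

We show that $\sigma^iw<v$ for all $0\le i<n$. The leader of $\langle w\rangle$ then lies strictly between $u$ and $v$, which is a contradiction.

*Case 1: $i<p$.* Let $C$ be $H$ without its first $i$ bits. Then $\sigma^iw$ begins with $CT$, while $\sigma^iu$ and $\sigma^iv$ begin with $CS$ and $C'T$ in some order. If $C$ is even, then $CT<C'T$ by (O1). If $C$ is odd, then $CT<CS$ by (O2). Either way,
$$\sigma^iw<\max(\sigma^iu,\sigma^iv)\le v.$$

*Case 2: $i\ge p$.* Put $z=H'T\in\{u,v\}$. Then $\sigma^iz\le v$, and $\sigma^iw$ differs from $\sigma^iz$ only in position $n-i+p$, which is greater than $p$.

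If $\sigma^iz$ does not begin with $P$, its comparison with $v$ is decided within the first $p$ bits, so $\sigma^iw<v$ too.

If $\sigma^iz$ begins with $P$, then $\sigma^iz>u$, so $z=v$. By $(*)$, the word $v_1\cdots v_i$ is even. Since $v$ is even and $P$ is odd, the prefix $C=v_{i+1}\cdots v_nP$ of $\sigma^iv$ is odd. The word $\sigma^iw$ begins with the even word $C'$, so (O1) gives $\sigma^iw<\sigma^iv\le v$. ∎

This completes the proofs of Theorem 2 and Corollary 3.

## 5. A direct description of an optimal code

Proposition 4 also yields a code without any Pósa rotations. Let $n$ be an odd prime. Every nonconstant leader begins with $10$, the largest two-bit word, and so exceeds both constant words.

List the nonconstant leaders in decreasing order, starting with the odd word $10^{n-1}$. By Proposition 4, consecutive words differ in one bit, so their parities alternate. Each odd word $v$ is followed by $v'$, which again begins with $10$. The list therefore splits into consecutive pairs
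$$\{y_10,\,y_11\},\ \dots,\ \{y_r0,\,y_r1\},\qquad y_1=10^{n-2},$$
where $y_1,\dots,y_r$ are distinct words of length $n-1$ and consecutive ones differ in one bit.

Now go down one side of this ladder and back up the other:
$$y_10,\ y_20,\ \dots,\ y_r0,\ y_r1,\ \dots,\ y_21,\ y_11 .$$
This list contains one word from each nonconstant necklace, and each step changes one bit. Its last word $10^{n-2}1$ differs in one bit from $0^{n-1}1=\sigma(y_10)$. So the lifting in Section 3 applies with $s=1$: **this list, followed by its images under $\sigma,\sigma^2,\dots,\sigma^{n-1}$, is an optimal single-track Gray code.**

For example, for $n=5$ the nonconstant leaders in decreasing order are
$$10000,\ 10001,\ 10011,\ 10010,\ 10110,\ 10111.$$
The code of period $30$ consists of
$$10000,\ 10010,\ 10110,\ 10111,\ 10011,\ 10001,$$
followed by the four rotated copies of this list.
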